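# Exponential lack of self-averaging in disordered spin chains out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival probability of a chaotic many-body system is believed not to be self-averaging. The evidence comes from full random matrices, short-time expansions, and simulations of small chains. We prove the statement, in a much stronger form, for the interacting random-field Heisenberg chain. At every fixed positive time and every nonzero disorder strength, the relative variance grows exponentially with the number of spins. The mean exceeds the typical value by an exponential factor, so estimating it by sampling requires exponentially many realizations. The result holds for every spin configuration with a finite density of domain walls, and for averages over configurations in an energy window. The inverse participation ratio also has an exponentially large relative variance at every fixed positive time.

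## I. Introduction

A disorder average describes a single large sample only if sample-to-sample fluctuations become negligible as the system grows. Schiulaz, Torres-Herrera, Pérez-Bernal, and Santos [1] asked whether this happens after a quantum quench. For the survival probability their answer was negative, as it is for the spectral form factor [2]. They computed the relative variance at all times for Gaussian orthogonal random matrices. For the random-field Heisenberg chain of $L$ spins, they found a relative variance proportional to $Lt^4$ for $t\ll L^{-1/2}$, argued that it is of order one after saturation, and studied the times in between numerically.

Later work extended the numerics to stronger disorder and found exponential growth with $L$ in a toy model of uncoupled spins [3]. The distributions were examined in Ref. [4], and ways to restore self-averaging by filtering or dephasing in Refs. [5,6]. To our knowledge, there is no proof of the lack of self-averaging in the interacting chain at a general finite time. Cluster expansions control the survival probability only up to a short time [7]. Beyond it the amplitude can vanish, and dynamical phase transitions can occur [8,9].

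Here we give a proof for all fixed times and determine the order of growth: the relative variance is $e^{\Theta(L)}$. We also show that almost every sample lies exponentially far below the mean. No assumption is made about level statistics, eigenstates, or localization. Times that grow with $L$, such as the Thouless and Heisenberg times, are not covered.

The proof writes the amplitude as a product of spatial transfer operators, an approach used for clean chains in Ref. [8] and for solvable disordered ones in Ref. [9]. For an irreducible family of finite matrices, the absence of exponential fluctuations in such products is known to be a rigid property [10,11]. Our operators are infinite dimensional, need not be irreducible, and vary along the chain with the initial state. We therefore prove a criterion that allows for all three features. It is verified by continuing two of the random fields to infinity, which isolates a solvable pair of spins.

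Section II gives the definitions, and Sec. III bounds the mean survival probability from below. The main result is in Sec. IV. Section V treats the inverse participation ratio, Sec. VI draws the consequences for sampling, and Sec. VII concludes. The two longer derivations are in the appendices.

## II. General definitions

### A. Self-averaging

A quantity $O$ is self-averaging if its relative variance
$$
\mathcal R_O(t)=\frac{\langle O^2(t)\rangle}{\langle O(t)\rangle^2}-1 \tag{1}
$$
tends to zero as $L\to\infty$. If $0\le O\le1$, then $1+\mathcal R_O\le1/\langle O\rangle$.

### B. Model and initial states

We consider spins $1/2$ on a ring,
$$
H=\sum_{k=1}^L\left(h_kS^z_k+S^x_kS^x_{k+1}+S^y_kS^y_{k+1}+\Delta S^z_kS^z_{k+1}\right). \tag{2}
$$
The fields $h_k$ are independent and uniform in $[-h,h]$. Both $h>0$ and $\Delta\in\mathbb R$ are arbitrary. Reference [1] has $\Delta=1$ and $h=0.75$.

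The initial state is a configuration $|\sigma\rangle$ with $S^z_k|\sigma\rangle=\frac12\sigma_k|\sigma\rangle$ and $\sigma_k=\pm1$. Let $N_\sigma$ be its number of domain walls, that is, of bonds with $\sigma_k\ne\sigma_{k+1}$. Its energy is
$$
E_0=\frac12\sum_k\sigma_kh_k+\frac\Delta4(L-2N_\sigma). \tag{3}
$$
The brackets $\langle\cdot\rangle$ denote either of two averages.

* **Fixed state.** The configuration is given and has $N_\sigma\ge\alpha L$, for a fixed $\alpha>0$. Only the disorder is averaged.
* **Energy window.** $L$ is even and $\sigma$ is uniform among configurations with zero magnetization. The joint distribution of $\sigma$ and the fields is conditioned on $|E_0|\le w$, where $w\ge1$ may depend on $L$.

The second average is the mid-spectrum ensemble of Ref. [1], with a prescribed window in place of a prescribed number of states.

Times lie in an arbitrary interval $[t_0,t_1]$ with $0<t_0<t_1<\infty$. In the results below, the positive constants $c$, $C$, and $L_0$ depend only on $h,\Delta,\alpha,t_0,t_1$.

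### C. Quantities

The survival probability and the inverse participation ratio are
$$
P_S(t)=|A(t)|^2,\qquad A(t)=\langle\sigma|e^{-iHt}|\sigma\rangle,\qquad
\mathrm{IPR}(t)=\sum_\tau|\langle\tau|e^{-iHt}|\sigma\rangle|^4, \tag{4}
$$
where $\tau$ runs over all configurations.

## III. Lower bounds on mean values

We first need to know that $\langle P_S\rangle$ is never smaller than exponential. This follows from a sum rule, derived in the manner of the trace formulas of scattering theory [12].

**Lemma 1.** *Let $\mathcal D$ be the set of sites adjacent to a domain wall of $\sigma$. For arbitrary real fields, let $P_S(t;x)$ be the survival probability after the shift $h_k\to h_k+x\sigma_k$, $k\in\mathcal D$. Then*
$$
-\int_{-\infty}^\infty\ln P_S(t;x)\,dx\le\frac{\pi tN_\sigma}4. \tag{5}
$$

*Proof.* Let $B=\sum_{k\in\mathcal D}(\frac12-\sigma_kS^z_k)\ge0$ and $H'=H-E_0$. The entire function $g(z)=\langle\sigma|e^{-it(H'-zB)}|\sigma\rangle$ obeys $|g|\le1$ for $\mathrm{Im}\,z\ge0$, and $|g(x)|^2=P_S(t;x)$.

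The vector $\phi=H'|\sigma\rangle$ is a sum of $N_\sigma$ configurations, each with one pair of spins exchanged and amplitude $1/2$. Hence $\|\phi\|^2=N_\sigma/4$ and $B\phi=2\phi$, while $B|\sigma\rangle=0$. For $y>0$, the vector $\psi(s)=e^{-s(iH'+yB)}|\sigma\rangle$ has norm at most one and satisfies
$$
\frac d{ds}\langle\sigma|\psi\rangle=-i\langle\phi|\psi\rangle,\qquad
\Big(\frac d{ds}+2y\Big)\langle\phi|\psi\rangle=-i\langle\phi|H'|\psi\rangle .
$$
Since $\langle\phi|\psi(0)\rangle=0$, for $s\le t$ we get
$$
|1-\langle\sigma|\psi(s)\rangle|\le\frac t{2y}\sup_{s'\le t}|\langle\phi|H'|\psi(s')\rangle| .
$$
Thus $\psi(s)\to|\sigma\rangle$ uniformly as $y\to\infty$ at fixed $L$, and the supremum tends to $\|\phi\|^2$. It follows that $\limsup_{y\to\infty}y|1-g(iy)|\le tN_\sigma/8$.

The Poisson–Jensen inequality for bounded analytic functions gives
$$
-\frac1\pi\int\frac{y^2}{x^2+y^2}\ln|g(x)|\,dx\le-y\ln|g(iy)| .
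$$
Monotone convergence as $y\to\infty$ proves Eq. (5). ∎

Suppose now that the fields on $\mathcal D$ are uniform in $[-\epsilon,\epsilon]$ and the others are fixed. Draw them instead from $[-\epsilon/2,\epsilon/2]$, and shift them with $x$ uniform in $[-\epsilon/2,\epsilon/2]$. The new distribution has density at most $2^{|\mathcal D|}\le4^{N_\sigma}$ relative to the old one. Jensen's inequality in $x$ and Eq. (5) then bound the original mean:
$$
\mathbb E\,P_S(t)\ge\exp\Big[-\Big(\ln4+\frac{\pi t}{4\epsilon}\Big)N_\sigma\Big]. \tag{6}
$$
Taking $\epsilon=h$ shows that, for a fixed state,
$$
\langle P_S(t)\rangle\ge e^{-CL}. \tag{7}
$$
Appendix B proves Eq. (7) for the energy window and large $L$.

## IV. Survival probability

**Theorem 1.** *For either average, all $L\ge L_0$, and all $t\in[t_0,t_1]$,*
$$
\big\langle\sqrt{P_S(t)}\big\rangle\le e^{-cL}\sqrt{\langle P_S(t)\rangle}, \tag{8}
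$$
*and*
$$
e^{2cL}\le1+\mathcal R_{P_S}(t)\le e^{CL}. \tag{9}
$$

The condition on the domain walls cannot be dropped. By Eq. (6), $\ln(1+\mathcal R_{P_S})\le CN_\sigma$ for any fixed state. Exponential growth therefore occurs exactly when the walls have a finite density.

The $Lt^4$ term of Ref. [1] comes from the variation of $N_\sigma$ among initial states, and it vanishes for a fixed state. Theorem 1 shows that the disorder alone destroys self-averaging.

### A. Transfer operators

Write the interaction on a bond as $\sum_aJ_aS^a_k(S^a_{k+1})^\dagger$, with $a\in\{+,-,z\}$, $J_\pm=1/2$, and $J_z=\Delta$. Expand $e^{-iHt}$ in a Dyson series in all bond terms.

A *history* $\gamma$ of one bond is a finite list of $|\gamma|$ pairs $(s,a)$ with increasing times $s\in(0,1)$. Let $d\gamma$ denote integration over the times and summation over the labels and over $|\gamma|$. Then $\int b^{|\gamma|}d\gamma=e^{3b}$. We set $\mathcal K=L^2(d\gamma)$.

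Consider one spin in a field $v$, whose left and right bonds have histories $\gamma$ and $\gamma'$. Evolve it with $vS^z$ up to time $t$. At time $st$, insert $(S^a)^\dagger$ for each $(s,a)\in\gamma$, and $S^a$ for each $(s,a)\in\gamma'$. Call the resulting $2\times2$ matrix $U$. For single-spin values $\tau,\sigma=\pm1$, define the kernel
$$
T_{\tau\sigma}(v)(\gamma,\gamma')=\langle\tau|U|\sigma\rangle\prod_{(s,a)\in\gamma'}(-itJ_a). \tag{10}
$$
Its modulus is at most $[t\max(1,|\Delta|)]^{|\gamma'|}$, so it is a Hilbert–Schmidt operator on $\mathcal K$.

The field enters only through a factor $e^{-ivt\xi}$, where $\xi\in[-\frac12,\frac12]$ is the time average of $S^z$ along the trajectory of the spin. Hence $T_{\tau\sigma}(v)$ is entire in $v$ and continuous in $(v,t)$, in the Hilbert–Schmidt norm. For given histories the Dyson series factorizes over the sites, which gives
$$
\langle\tau|e^{-iHt}|\sigma\rangle=\mathrm{Tr}\big[T_{\tau_1\sigma_1}(h_1)\cdots T_{\tau_L\sigma_L}(h_L)\big]. \tag{11}
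$$

### B. Products of random operators

Let $X$ be a cube with normalized Lebesgue measure $\mu$, and let $\Omega$ be a compact metric space of *types*. Let $T_\omega(x)$ be a Hilbert–Schmidt operator on a separable Hilbert space, continuous in $(\omega,x)\in\Omega\times X$ in that norm.

We call $\omega$ *active* if there is no finite-rank operator $Y$ with
$$
\mathrm{Tr}\big[Y\,T_\omega(x)\otimes\overline{T_\omega(x)}\big]=1\quad\text{for all }x\in X. \tag{12}
$$

**Proposition 1.** *Let $\Omega_1$ be a closed set of active types, and let $\beta,K>0$. There is $c_1>0$ such that the following holds for all large $n$. If at least $\beta n$ of the types $\omega_1,\dots,\omega_n$ lie in $\Omega_1$, and $\|Q\|\le1$, then*
$$
f(x_1,\dots,x_n)=\mathrm{Tr}\big[Q\,T_{\omega_1}(x_1)\cdots T_{\omega_n}(x_n)\big]
$$
*satisfies*
$$
\|f\|_1\le e^{-c_1n}\|f\|_2+e^{-Kn}, \tag{13}
$$
*where the norms refer to the product measure.*

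For scalars, this is the elementary estimate behind Kakutani's theorem on product measures [13]. For operators, the trace can involve large cancellations, and the proof must control them. It is given in Appendix A.

### C. Frozen spins

Take a cell of four consecutive sites, labeled $1,\dots,4$, with $\sigma_2\ne\sigma_3$. Put $y_i=\sigma_ih_i$ and $e=y_1+y_2+y_3+y_4$. By Eq. (3), the fields of the cell enter $E_0$ only through $e$.

We hold $e$ fixed and let $x=(y_1,y_2,y_3)$ range over $X=[-h/4,h/4]^3$. The type $\omega$ consists of the four spins, $t$, and $e$. The cell operator is $T_\omega(x)=\prod_{i=1}^4T_{\sigma_i\sigma_i}(h_i)$.

**Lemma 2.** *Every such type with $t>0$ is active.*

*Proof.* We first find the limit of Eq. (10) for $|v|\to\infty$. If the histories contain a spin flip, then $\xi$ is a nonconstant affine function of the times, in each region where their order is fixed. By the Riemann–Lebesgue lemma, these histories drop out in the weak limit. Therefore
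$$
e^{ivt\sigma/2}\,T_{\tau\sigma}(v)\to\delta_{\tau\sigma}\,|l_\sigma\rangle\langle r_\sigma|\quad\text{weakly}. \tag{14}
$$
The limiting kernel is $(\sigma/2)^{|\gamma|}(-it\Delta\sigma/2)^{|\gamma'|}$ on histories with only $z$ labels, and zero otherwise. It describes a frozen spin that exerts a field $\Delta\sigma/2$ on its neighbors.

Suppose that Eq. (12) holds on $X$. By analyticity it holds on all of $\mathbb R^3$. Send $y_1\to\infty$ with $y_2,y_3,e$ fixed, so that $|h_1|$ and $|h_4|$ both diverge. The product of the two middle operators is compact, so the two weak limits can be taken together. Up to a phase, $T_\omega(x)$ tends weakly to $a\,|l_{\sigma_1}\rangle\langle r_{\sigma_4}|$, where
$$
a=\langle r_{\sigma_1}|T_{\sigma_2\sigma_2}(h_2)T_{\sigma_3\sigma_3}(h_3)|l_{\sigma_4}\rangle .
$$
This is the Dyson series for the survival amplitude of the isolated pair $2,3$ in the fields $h_2+\Delta\sigma_1/2$ and $h_3+\Delta\sigma_4/2$. If $\varepsilon$ is the difference of these two fields, then
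$$
|a|^2=p(\varepsilon)=1-\frac{\sin^2\big(t\sqrt{1+\varepsilon^2}/2\big)}{1+\varepsilon^2}. \tag{15}
$$
Since $Y$ has finite rank, Eq. (12) passes to the limit. It becomes $C_Y\,p(\varepsilon)=1$ for all real $\varepsilon$, with $C_Y$ independent of $\varepsilon$. This is impossible, because $p$ is not constant for any $t>0$. ∎

The infinite fields serve only to exclude an identity between analytic functions. The physical fields stay in $[-h,h]$.

### D. Proof of Theorem 1

Cut the ring into $n=\lfloor L/4\rfloor$ cells and at most three remaining sites. Four consecutive starting points together place at least $L-3$ bonds in the middle of a cell. We can thus choose the starting point, as a function of $\sigma$, so that at least $(N_\sigma-3)/4$ cells have $\sigma_2\ne\sigma_3$.

Call such a cell *free* if $|y_1|,|y_2|,|y_3|,|e|\le h/4$. These conditions imply $|y_4|\le h$, and the change of variables from $y_4$ to $e$ has unit Jacobian. Before any window is imposed, these cells are therefore free independently, each with probability $1/256$.

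Let $\mathcal B$ be the event that fewer than $\beta n$ cells are free, with $\beta=\alpha/1000$. For the energy window we take $\alpha=1/4$. Then
$$
\langle1_{\mathcal B}\rangle\le e^{-2c_2L} \tag{16}
$$
for some $c_2>0$ and large $L$. For a fixed state, this is the Chernoff bound. For the window we use two more facts: configurations with $N_\sigma<L/4$ are exponentially rare, and the window has probability at least of order $L^{-1/2}$ (Appendix B).

Now condition on $\sigma$, on the set of free cells, on $e$ in each free cell, and on all fields outside the free cells. These data determine $E_0$. For both averages, the remaining variables $x$ of the free cells are therefore independent and uniform in $X$.

Let $\Omega_1$ be the set of types of Lemma 2 with $t\in[t_0,t_1]$ and $|e|\le h/4$. To any other cell we assign a type consisting of its spins, $t$, and its four fields, with an operator that does not depend on $x$. All types together form a compact space. The remaining sites give a uniformly bounded operator $Q$, whose norm can be absorbed into $K$.

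Outside $\mathcal B$, Proposition 1 applies to Eq. (11). Average Eq. (13) over the conditioning data, and use the Cauchy–Schwarz inequality both there and on $\mathcal B$. For any $K$, there is $c_3>0$ such that for large $L$
$$
\langle|A|\rangle\le\big(e^{-c_3L}+e^{-c_2L}\big)\langle|A|^2\rangle^{1/2}+e^{-KL}. \tag{17}
$$
By Eq. (7), we can choose $K$ so that the last term is at most $e^{-L}\langle|A|^2\rangle^{1/2}$. This proves Eq. (8).

Hölder's inequality gives $\langle|A|^2\rangle^3\le\langle|A|\rangle^2\langle|A|^4\rangle$. Hence
$$
1+\mathcal R_{P_S}\ge\frac{\langle|A|^2\rangle}{\langle|A|\rangle^2}\ge e^{2cL}.
$$
The upper bound in Eq. (9) follows from Eq. (7). ∎

## V. Inverse participation ratio

Reference [1] found that the IPR is non-self-averaging at short times and self-averaging after relaxation. We show that the first regime contains every fixed time.

**Theorem 2.** *For either average, all $L\ge L_0$, and all $t\in[t_0,t_1]$,*
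$$
e^{2cL}\le1+\mathcal R_{\rm IPR}(t)\le2^L. \tag{18}
$$

*Proof.* By Eq. (11), $\mathrm{IPR}=\mathrm{Tr}\prod_k\hat T_{\sigma_k}(h_k)$, with the Hilbert–Schmidt operators
$$
\hat T_\sigma(v)=\sum_{\tau=\pm1}\big[T_{\tau\sigma}(v)\otimes\overline{T_{\tau\sigma}(v)}\big]^{\otimes2}.
$$
Repeat the proof of Lemma 2. By Eq. (14), the cell operator tends weakly to a fixed rank-one operator times the IPR of the isolated pair, which is $p^2+(1-p)^2$. This is positive and not constant in $\varepsilon$, so the same types are active.

The argument leading to Eq. (17) now gives
$$
\langle\mathrm{IPR}\rangle\le\big(e^{-c_3L}+e^{-c_2L}\big)\langle\mathrm{IPR}^2\rangle^{1/2}+e^{-KL}.
$$
Both inequalities in Eq. (18) follow, because $2^{-L}\le\mathrm{IPR}\le1$. ∎

Consider times $t_L\ge t_0$ at which $\mathcal R_{\rm IPR}$ or $\mathcal R_{P_S}$ grows slower than exponentially. Theorems 1 and 2 force $t_L\to\infty$. In particular, the late-time regimes $\mathcal R_{P_S}\simeq1$ and $\mathcal R_{\rm IPR}\ll1$ reported in Refs. [1,4] can begin only after a time that diverges with $L$.

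## VI. Impact on sampling

A large variance could be due to rare samples that have little effect on the mean. Equation (8) shows that rare samples dominate the mean itself.

Let $\bar P$ be the arithmetic average of $P_S(t)$ over $M$ samples, each drawn from the ensemble. The samples need not be independent. The square root of a sum is at most the sum of the square roots, so Eq. (8) gives $\langle\sqrt{\bar P}\rangle\le\sqrt M\,e^{-cL}\sqrt{\langle P_S\rangle}$. By Markov's inequality,
$$
\mathrm{Prob}\big(\bar P\ge e^{-cL/2}\langle P_S\rangle\big)\le e^{-cL/4}\qquad\text{whenever }M\le e^{cL}. \tag{19}
$$
Thus a sample average with a subexponential number of realizations underestimates the mean by an exponential factor, with probability tending to one. This holds even if the number of realizations increases as a power of $L$. Conversely, Eq. (9) and Chebyshev's inequality show that $M\gg e^{CL}$ independent samples are enough.

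The two usual rate functions also differ. Jensen's inequality applied to Eq. (8) gives
$$
-\frac1L\langle\ln P_S(t)\rangle\ge-\frac1L\ln\langle P_S(t)\rangle+2c. \tag{20}
$$
Averaging before or after taking the logarithm leads to different results at every positive time.

## VII. Conclusions

In the random-field XXZ chain, the survival probability and the inverse participation ratio have exponentially large relative variances at every fixed positive time. This holds at weak and at strong disorder, and on both sides of any dynamical phase transition. It establishes, for the interacting model and at fixed times, the behavior that Ref. [3] found for uncoupled spins.

The constants $c$ and $L_0$ come from a compactness argument and are not explicit. For this reason the results do not reach the Thouless or Heisenberg time. The dependence of $c$ on $t$ remains open, as does the extension to higher dimensions.

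## Appendix A: Proof of Proposition 1

Rescaling the operators only changes $K$, so we assume $\|T_\omega(x)\|_{\rm HS}\le1$. We first show that long blocks drawn from a stationary sequence of types have a small ratio of $L^1$ to $L^2$ norm. We then combine many blocks.

### 1. Slowly decaying subspaces

Let $(\omega_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of types. Define
$$
\mathbb T_k(x_k)=T_{\omega_k}(x_k)\otimes\overline{T_{\omega_k}(x_k)},\qquad\mathcal T_k=\int\mathbb T_k\,d\mu .
$$
Both have Hilbert–Schmidt norm at most one. We write $\mathbb T_{a,b}$ and $\mathcal T_{a,b}$ for the products over $a<k\le b$, with $k$ increasing from left to right.

We use Ruelle's multiplicative ergodic theorem [14] in the following form. Let $B_1,B_2,\dots$ be a stationary ergodic sequence of compact contractions on a separable Hilbert space, and put $B^{(n)}=B_n\cdots B_1$. Then, almost surely:

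* $(B^{(n)\dagger}B^{(n)})^{1/2n}$ converges in norm to a compact operator $\Lambda$ with nonrandom eigenvalues and multiplicities.
* For every $v\ne0$, $\|B^{(n)}v\|^{1/n}$ tends to the largest eigenvalue of $\Lambda$ in whose eigenspace $v$ has a nonzero component.

Fix $\lambda>0$. Apply the theorem to the sequences $\mathcal T^\dagger_{a+1},\mathcal T^\dagger_{a+2},\dots$ and $\mathcal T_a,\mathcal T_{a-1},\dots$. Let $P_a^+$ and $P_a^-$ be the respective projectors on the eigenvalues of $\Lambda$ that are at least $e^{-\lambda}$. They have finite rank. By the uniform boundedness principle, there are a nonrandom $\lambda_1>\lambda$ and a stationary sequence of finite numbers $C_a$ with
$$
\|(1-P_a^+)\mathcal T_{a,a+n}\|+\|\mathcal T_{a-n,a}(1-P_a^-)\|\le C_ae^{-\lambda_1n}. \tag{A1}
$$

Let $E_a$ be the range of $P_a^+$. Its orthogonal complement consists of the vectors that decay at a rate greater than $\lambda$. Hence $v\perp E_{a-1}$ if and only if $\mathcal T_a^\dagger v\perp E_a$. It follows that $\mathcal T_a$ maps $E_a$ onto $E_{a-1}$. The dimensions are equal, so this map is a bijection.

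We also need a bound on the inverse. There is a nonrandom $\lambda_2$ such that, for any fixed $N\ge0$ and $C_*$,
$$
\big\|(\mathcal T_{N,k}|_{E_k})^{-1}\big\|\le e^{\lambda_2k}\quad\text{for all large }k\text{ with }C_k\le C_*. \tag{A2}
$$
To prove it, choose $\lambda_0\in(\lambda,\lambda_1)$ and an integer $\ell$ with $(\ell+1)\lambda_0<\ell\lambda_1$. Jensen's inequality gives $\|B^{(n)}v\|^{1/n}\ge\langle v|(B^{(n)\dagger}B^{(n)})^{1/2n}|v\rangle$ for unit vectors $v$. By convergence in norm, $\|\mathcal T^\dagger_{N,n}v\|\ge e^{-\lambda_0n}$ for large $n$, uniformly over unit vectors $v\in E_N$. Take $n=(\ell+1)k$ and use Eq. (A1) at $a=k$:
$$
e^{-(\ell+1)\lambda_0k}\le\|P_k^+\mathcal T^\dagger_{N,k}v\|+C_*e^{-\ell\lambda_1k}.
$$
The operator $P_k^+\mathcal T_{N,k}^\dagger$ on $E_N$ is the adjoint of $\mathcal T_{N,k}|_{E_k}$. This gives Eq. (A2) with $\lambda_2=\ell\lambda_1$.

### 2. A single block

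For a word $W$ of $2m$ types, let $T_W$ be the product of its operators. Let $M_WZ=\mathrm{Tr}[ZT_W]$. This is a contraction from the Hilbert–Schmidt operators to $L^2(X^{2m})$. For fixed $K'>0$, define
$$
\kappa(W)=\sup\int\Big(\sum_i|M_WZ_i|^2\Big)^{1/2}d\mu, \tag{A3}
$$
where the supremum is over sequences $(Z_i)$ with
$$
\sum_i\|M_WZ_i\|_2^2\le1,\qquad\sum_i\|Z_i\|_{\rm HS}^2\le e^{2K'm}.
$$
Here and below, $\mu$ also denotes product measures. If $\|M_W-M_{W'}\|\le\eta e^{-K'm}$, then $\kappa(W')\le(1+\eta)\kappa(W)+\eta$. Thus $\kappa$ is continuous in $W$ at fixed $m$.

**Lemma 3.** *If the sequence is stationary and ergodic, and $\mathrm{Prob}(\omega_0\in\Omega_1)>0$, then $\kappa(\omega_{-m+1},\dots,\omega_m)\to0$ almost surely as $m\to\infty$.*

*Proof.* Take $\lambda=2K'+1$ in the construction above. Let $\tilde P_a^-$ and $\tilde C_a$ be the objects obtained with $\lambda_2+1$ in place of $\lambda$.

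The functions $\mathrm{Tr}[Y\mathbb T_k(x)]$ with $Y=P_k^+Y\tilde P_{k-1}^-$ form a finite-dimensional space $\mathcal V_k$. Let $\delta_k$ be its $L^1$ distance from the constant $1$. The sequence $\delta_k$ is stationary, and $\delta_k>0$ when $\omega_k$ is active. By ergodicity, there are constants $C_*,\delta>0$ such that almost surely infinitely many $k>0$ satisfy
$$
C_k\le C_*,\qquad\tilde C_{k-1}\le C_*,\qquad\delta_k\ge\delta. \tag{A4}
$$
Fix such a realization, and suppose that $\kappa$ does not tend to zero. Along a subsequence of $m$, there are then functions
$$
F_m=\sum_i|M_WZ_i|^2=\mathrm{Tr}[Z\,\mathbb T_{-m,m}],\qquad Z=\sum_iZ_i\otimes\overline{Z_i},
$$
with $\int F_m\le1$, $\|Z\|_{\rm HS}\le e^{2K'm}$, and $\int\sqrt{F_m}\ge\eta_0>0$.

*Step 1: a limiting measure.* The marginal of $F_m$ on a fixed interval $(a,b]$ is $\mathrm{Tr}[Y\mathbb T_{a,b}]$, with $Y=\mathcal T_{b,m}Z\mathcal T_{-m,a}$. By Eq. (A1), replacing $Y$ by $P_b^+YP_a^-$ changes it by $O(e^{-m})$ in $L^1$.

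The marginals are therefore bounded in $L^1$ and approach a fixed finite-dimensional space. Along a further subsequence they converge in $L^1$ for every interval. The limits are the marginal densities of a measure $\nu$ on $X^{\mathbb Z}$ of mass at most one, and they have the form
$$
\mathrm{Tr}[Y\mathbb T_{a,b}],\qquad Y\in\mathcal Y_{a,b}=\{Y:\ Y=P_b^+YP_a^-\}. \tag{A5}
$$

By Jensen's inequality, the square root of each marginal density has integral at least $\eta_0$. This excludes that $\nu$ is singular with respect to $\mu$. Indeed, in that case there would be, for any $\eta>0$, a cylinder set $G$ with $\nu(G)\le\eta$ and $\mu(G^c)\le\eta$. The Cauchy–Schwarz inequality would then give $\eta_0\le2\sqrt\eta$.

So the absolutely continuous part $\nu_{\rm ac}$ has mass $q>0$. Choose a cylinder set $G$, depending on the sites in some interval $(-N,N]$, such that the restriction $\nu|_G$ differs from $\nu_{\rm ac}$ by less than $q\delta/2$ in total variation norm.

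Let $\phi_k$ be the marginal density of $x_k$ under $\nu|_G$. The density of $\nu_{\rm ac}$ can be approximated in $L^1$ by functions of finitely many variables, so its marginal on $x_k$ tends to the constant $q$. Therefore
$$
\limsup_{k\to\infty}\|\phi_k-q\|_1\le q\delta/2. \tag{A6}
$$

*Step 2: boundary operators of controlled norm.* For $k\ge N$, left multiplication by $\mathcal T_{N,k}$ is a bijection from $\mathcal Y_{-N,k}$ to $\mathcal Y_{-N,N}$. Let $\mathcal A_k\subset\mathcal Y_{-N,N}$ be the image of the set of operators that represent, through Eq. (A5), the marginal of $\nu$ on $(-N,k]$.

Each $\mathcal A_k$ is a nonempty affine subspace. Integrating over $x_k$ replaces $Y$ by $\mathcal T_kY$, so these subspaces decrease with $k$. As the dimension is finite, they have a common element $Y_*$.

Its preimage $Y_k\in\mathcal Y_{-N,k}$ represents the marginal on $(-N,k]$. By Eq. (A2), $\|Y_k\|_{\rm HS}\le e^{\lambda_2k}\|Y_*\|_{\rm HS}$ for all large $k$ that satisfy Eq. (A4).

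*Step 3: contradiction.* With the contraction $\mathbb G=\int_G\mathbb T_{-N,N}\,d\mu$, we have
$$
\phi_k(x)=\mathrm{Tr}\big[Y_k\,\mathbb G\,\mathcal T_{N,k-1}\,\mathbb T_k(x)\big].
$$
Inserting $\tilde P_{k-1}^-$ to the right of $\mathcal T_{N,k-1}$ produces an element of $\mathcal V_k$. For large $k$ satisfying Eq. (A4), the error in $L^1$ is at most
$$
e^{\lambda_2k}\,\|Y_*\|_{\rm HS}\;C_*\,e^{-(\lambda_2+1)(k-1-N)},
$$
which tends to zero. But the constant $q$ is at distance at least $q\delta$ from $\mathcal V_k$. This contradicts Eq. (A6). ∎

### 3. Many blocks

Suppose that Proposition 1 fails for some $\beta$ and $K$. Then there are examples with $n\to\infty$ that violate Eq. (13) with $c_1\to0$. Set $K'=2+16K/\beta$.

Extend each sequence of types periodically, and form the uniform distribution over its $n$ translates. Since $\Omega^{\mathbb Z}$ is compact, a subsequence of these distributions converges weakly to a stationary measure. Since $\Omega_1$ is closed, the limit gives probability at least $\beta$ to $\omega_0\in\Omega_1$.

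The ergodic components to which Lemma 3 applies therefore have total weight at least $\beta$. For some $m$, the event $\kappa<1/16$ then has probability greater than $\beta/2$. This event is open. For large $n$ in the subsequence, at least $\beta n/2$ of the windows of length $2m$ thus have $\kappa<1/16$.

Select among them $r\ge\beta n/(8m)$ blocks $W_1,\dots,W_r$ that avoid the first and last cells and are separated by at least one cell. Then
$$
f=\mathrm{Tr}[T_{W_1}S_1T_{W_2}S_2\cdots T_{W_r}S_r].
$$
The $S_j$ collect the intermediate operators, with $Q$ included in $S_r$. They depend only on variables outside the blocks, and $\|S_j\|_{\rm HS}\le1$. Regrouping the indices of $S_1\otimes\cdots\otimes S_r$ gives a vector $\Xi$, with $\|\Xi\|\le1$, such that
$$
f=(M_{W_1}\otimes\cdots\otimes M_{W_r})\,\Xi. \tag{A7}
$$

Let $\Pi_j$ project on the left singular vectors of $M_{W_j}$ with singular value at least $e^{-K'm}$. Decompose $f$ as
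$$
f=\sum_{I\subset\{1,\dots,r\}}f_I,\qquad f_I=\prod_{j\in I}\Pi_j\prod_{j\notin I}(1-\Pi_j)f .
$$
There are $2^r$ terms, and we bound them in two ways.

If $|I|<r/2$, then Eq. (A7) and $\|(1-\Pi_j)M_{W_j}\|\le e^{-K'm}$ give $\|f_I\|_1\le\|f_I\|_2\le e^{-K'mr/2}$.

If $|I|\ge r/2$, we use Eq. (A3). Every $g$ in the range of $\Pi_j$ equals $M_{W_j}Z$ with $\|Z\|_{\rm HS}\le e^{K'm}\|g\|_2$. So every Hilbert-space-valued function $g$ with components in that range obeys $\int\|g\|\,d\mu\le\frac1{16}\|g\|_2$. Apply this to the blocks in $I$ one after another, taking as Hilbert space the $L^2$ space of the variables not yet integrated. This yields
$$
\|f_I\|_1\le16^{-|I|}\|f_I\|_2\le4^{-r}\|f\|_2 .
$$

Adding all terms,
$$
\|f\|_1\le2^{-r}\|f\|_2+2^re^{-K'mr/2}\le2^{-\beta n/(8m)}\|f\|_2+e^{-Kn}.
$$
Since $m$ is fixed, this contradicts the choice of the examples. ∎

## Appendix B: Estimates for the energy window

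### 1. Probability of the window

In the zero-magnetization sector, $L-2N_\sigma$ has mean $O(1)$ and variance $O(L)$. It is therefore $O(\sqrt L)$ with probability at least $1/2$. The first term of Eq. (3) is independent of $\sigma$ and is a sum of $L$ independent uniform variables. By the local central limit theorem, $|E_0|\le1$ has probability at least of order $L^{-1/2}$.

### 2. Mean survival probability

It is enough to bound the contribution of one configuration, whose probability is at least $2^{-L}$. Take
$$
\sigma=\uparrow^a\downarrow^a(\uparrow\downarrow)^b,\qquad b=\lfloor L/4\rfloor,\quad a=L/2-b .
$$
It has $N_\sigma=2b+2$, so the second term of Eq. (3) is at most $|\Delta|$ in modulus. Let $j=\lfloor a/3\rfloor$ and $R=\{j+1,\dots,a-j\}$. This set lies deep inside the first domain and has at least $L/12$ sites. Its fields will be used to adjust $E_0$.

These fields have almost no effect on $|A|$, by a Lieb–Robinson argument [15]. Let $\psi(s)$ be the evolved state when they are zero. For $i\le j$, let $\mathcal Q_i$ project on the states with all spins up in $\{i+1,\dots,a-i\}$, and put $p_i(s)=\|(1-\mathcal Q_i)\psi(s)\|$.

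The operator $(1-\mathcal Q_i)H\mathcal Q_i$ has norm at most one and vanishes on the range of $\mathcal Q_{i-1}$. Hence $p_i(s)\le\int_0^sp_{i-1}$, which gives $p_j(s)\le s^j/j!$.

Up to a constant, restoring the fields adds $\sum_{k\in R}h_k(S^z_k-\frac12)$ to $H$. This operator has norm at most $hL$ and vanishes on the range of $\mathcal Q_j$. By Duhamel's formula, $|A|$ changes by at most $hLt^{j+1}/(j+1)!$, which decays faster than any exponential in $L$.

Now restrict all fields outside $R$ to $[-\epsilon,\epsilon]$, with $\epsilon=h/100$. This event has probability at least $100^{-L}$. On it, Eq. (6) bounds the mean of $P_S$ from below by an exponential in $L$ when the fields in $R$ are zero.

The part of $E_0$ that does not come from the fields in $R$ is at most $hL/200+|\Delta|$ in modulus. For large $L$, it is cancelled by a uniform field $\bar h$ on $R$ with $|\bar h|\le h/2$. The fields in $R$ all lie within $h/2$ of $\bar h$ with probability $2^{-|R|}$. Given this, $|E_0|\le1$ has probability at least of order $L^{-1/2}$.

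Each of these factors is bounded below by an exponential in $L$, uniformly in the fields outside $R$. The change of $|A|$ is negligible in comparison. This proves Eq. (7) for the energy window.
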